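\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\sn}[1]{[\![#1]\!]}

\begin{document}

\title{On fooling spectrahedra and their shadows in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every subset of $\R^n$ that is a projection of a spectrahedron defined by $d\times d$ matrices has Gaussian sandwiching polynomials of degree $\widetilde O(\sqrt n\log d)$, and that this is tight in both $n$ and $d$ up to factors polylogarithmic in $n$. In particular, all such sets are fooled by an explicit pseudorandom generator with seed length $\widetilde O(\sqrt n\log d)$.
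\end{abstract}

\section{Introduction}

A \emph{spectrahedral shadow of size $d$}, or simply a \emph{shadow}, is a set
\begin{equation}\label{eq:shadow}
K=\Big\{x\in\R^n:\ \exists z,\ \ \sum_i x_iA^{(i)}+\sum_j z_jE^{(j)}\preceq B\Big\},
\end{equation}
where $A^{(i)},E^{(j)},B\in\Sym_d$. Without the variables $z_j$ it is a spectrahedron. With diagonal matrices it is a polyhedron with an extended formulation of $d$ inequalities. Let $\gamma$ be the standard Gaussian measure on $\R^n$. Polynomials $p_-,p_+$ are said to \emph{$\eps$-sandwich} $K$ if
\[
p_-\le \one_K\le p_+\ \text{ everywhere on }\R^n,\qquad \E_\gamma[p_+-p_-]\le\eps .
\]
If they have degree at most $k$, then every distribution that shares its moments of degree at most $k$ with $\gamma$ \emph{$\eps$-fools} $K$, that is, gives it probability $\gamma(K)\pm\eps$.

Polytopes with polynomially many facets have pseudorandom generators with polylogarithmic seed length~\cite{HKM,CDS,OST19}. In Gaussian space these rest on Nazarov's logarithmic bound on the Gaussian surface area of a polytope~\cite{KOS}. Arunachalam and Yao~\cite{AY} began the corresponding study of spectrahedra. They fooled, over the Boolean cube, those that are positive, regular and of bounded width, and left arbitrary spectrahedra for future work. Arunachalam, Regev and Yao~\cite{ARY} then found an obstacle: a spectrahedron of polynomial size can have Gaussian surface area of order $n^{1/8}$. Convexity alone does not help. For general convex sets the sandwiching degree is $\widetilde O(n^5)$~\cite{KSV}, and no generator has seed length $o(n)$.\footnote{The outputs of norm at most $2\sqrt n$ would have a convex hull of measure $o(1)$. Either this hull or the ball of radius $2\sqrt n$ is not fooled.} To our knowledge, no sublinear degree or seed length was known for general spectrahedra of polynomial size. We obtain both, for the larger class of shadows, and determine the degree for that class.

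\begin{theorem}\label{thm:main}
For universal constants $C,c>0$ the following hold. Let $n\ge2$, $d\ge1$, $0<\eps<1/2$ and $\ell=\log(nd/\eps)$. Every shadow of size $d$ in $\R^n$ is $\eps$-sandwiched by polynomials of degree at most
\begin{equation}\label{eq:k}
k=C\,\frac{\sqrt n\;\ell}{\eps^2}\,\log^5(n\ell/\eps).
\end{equation}
Moreover, if $n\ge C$ and $n^4\le d\le 2^n$, then some polyhedron in $\R^n$ with an extended formulation of at most $d$ inequalities is not $\frac12$-sandwiched by polynomials of degree at most $c\sqrt n\,\log d/\log n$.
\end{theorem}

\begin{corollary}\label{cor:prg}
With $k$ as in Eq.~\eqref{eq:k}, every $k$-wise independent vector of standard Gaussians $\eps$-fools all shadows of size $d$. There is also an explicit generator with seed length $O(k\log(nk/\eps))$ that $2\eps$-fools them.
\end{corollary}

Nothing is assumed about the matrices in Eq.~\eqref{eq:shadow}, and there is no margin: the set $K$ itself is fooled. At constant error the seed length is $\widetilde O(\sqrt n)$ for polynomial $d$, and it remains sublinear up to $d=\exp(\sqrt n/\mathrm{polylog}\,n)$. The polynomials have coefficients of size $(nk)^{O(k)}$ by Item~4 of Fact~\ref{fact:gauss} below, so by~\cite[Theorem~1.1]{GKK} shadows are also testably learnable under $\gamma$ in time $(nk)^{O(k)}$.

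The proof approximates certificates rather than the indicator of $K$. Each point of $K$ has a positive semidefinite certificate of membership, and each point outside its closure has a dual certificate. We smooth these by noise and replace them by polynomials. Doing so preserves the linear constraints, and the difficulty is to preserve positivity. We first show that a smoothed certificate is very close to a matrix sum of squares (Lemma~\ref{lem:sos}). Approximation by low-degree squares goes back to Lee, Raghavendra and Steurer~\cite{LRS}. The closest earlier result is~\cite[Theorem~3.4]{Cube}, an analogue of Lemma~\ref{lem:sos} on the Boolean cube that also writes a smoothed function as $VV^T$ plus a small positive remainder. It is used there for extension complexity lower bounds; see also~\cite{KL}. We need a Gaussian version with vanishing noise and with control of all derivatives, and we prove it in full.

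That approximation holds only in $L^1(\gamma)$, which does not directly control other distributions with the same moments. A weighted Jackson inequality (Lemma~\ref{lem:jackson}) lets us enclose the set where it fails by a polynomial of small mean, at a nearly linear cost in degree (Lemma~\ref{lem:major}). Here we measure the local size of a polynomial by a weighted sum of its derivatives, an idea from work on polynomial threshold functions~\cite{OST20,KM}; see~\cite{PTF} for recent results on moment matching for those. Finally, two integrations by parts and Ball's bound on Gaussian surface area~\cite{Ball} remove the margin created by the noise.

Our lower bound uses projections and concerns only sandwiching degree. We do not determine the right exponent of $n$ for spectrahedra without projection, or whether generators not based on moment matching can do better. We make no claim about the Boolean cube.

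\section{Preliminaries}

The letters $C,c$ denote positive universal constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors. Expectations and the norms $\|F\|_p=(\E|F|^p)^{1/p}$ refer to $\gamma$. We write $F=\sum_jF_j$ for the Hermite decomposition, $F_{\le D}=\sum_{j\le D}F_j$, and call $\|F_j\|_2^2$ the \emph{weight} of $F$ at degree $j$. The operator $N=x\cdot\nabla-\Delta$ satisfies $NF_j=jF_j$, and the noise operator is
\[
T_tF(x)=\E_y F(\rho x+\sigma y)=\sum_je^{-tj}F_j(x),\qquad \rho=e^{-t},\quad \sigma^2=1-\rho^2\le 2t .
\]
The next fact collects standard properties; see~\cite{Bog,OD}.

\begin{fact}\label{fact:gauss}
\begin{enumerate}
\item $\|\nabla^aF\|_2^2\le\sum_jj^a\|F_j\|_2^2$. Hence $\|\nabla^aT_tF\|_2\le(a/t)^{a/2}\|F\|_2$, and for $a\le 2tD$,
\[
\|\nabla^a(T_tF-(T_tF)_{\le D})\|_2\le D^{a/2}e^{-tD}\|F\|_2 .
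\]
\item $\partial_iT_tF=\rho T_t\partial_iF$ and $T_t(x_iF)=\rho x_iT_tF+(\sigma^2/\rho)\,\partial_iT_tF$.
\item $\E|x|^2g^2\le2n\|g\|_2^2+4\|\nabla g\|_2^2$. For a vector field $w$, the function $Z=\langle x,w\rangle-\operatorname{div}w$ satisfies $\E Zg=\E\langle w,\nabla g\rangle$ and $\|Z\|_2^2\le\|w\|_2^2+\|\nabla w\|_2^2$.
\item A polynomial $p$ of degree $k$ satisfies $\|p\|_2\le e^k\|p\|_1$.
\end{enumerate}
\end{fact}

Let $K^{-r}$ be the set of centers of closed balls of radius $r$ contained in $K$.

\begin{fact}\label{fact:ball}
Let $K\subseteq\R^n$ be convex. The random variables $\dist(x,K)$ and $\dist(x,K^c)$ have densities at most $4n^{1/4}$ on $(0,\infty)$. In particular $\gamma(K\setminus K^{-r})\le4n^{1/4}r$. Also, $|\gamma(e^tK)-\gamma(K)|\le C|t|\sqrt n$ for $|t|\le1/2$.
\end{fact}

\begin{proof}
Ball~\cite{Ball} showed that convex sets have Gaussian surface area at most $4n^{1/4}$. The level sets of both distance functions bound convex sets, so the coarea formula applies. The last statement is Pinsker's inequality for $\gamma$ and its dilate.
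\end{proof}

A \emph{cone of size $d$} is a set $\Cc=\{w:(w,Y)\in\mathcal U\text{ for some }Y\succeq0\}$, where $\mathcal U$ is a linear subspace of the product of a Euclidean space with $\Sym_d$.

\begin{fact}\label{fact:cones}
Let $K$ be a shadow of size $d$, with support function $h_K$.
\begin{enumerate}
\item There is a cone $\Cc\subseteq\R\times\R^n$ of size $d$ such that, for $s>0$, $(s,x)\in\Cc$ if and only if $x/s\in K$.
\item If $K$ has an interior point, there is a cone $\Cc^*\subseteq\R\times\R^n$ of size at most $d$ such that every $(b,w)\in\Cc^*$ satisfies $\langle w,x\rangle\le b$ on $K$, and $(h_K(w),w)\in\Cc^*$ whenever $h_K(w)<\infty$.
\end{enumerate}
\end{fact}

\begin{proof}
For Item 1, replace $B$ by $sB$ in Eq.~\eqref{eq:shadow}. For Item 2, all feasible slack matrices in Eq.~\eqref{eq:shadow} vanish on the kernel of one of maximal rank. This imposes affine equations on $(x,z)$, which are solvable for every $x$ because $K$ has an interior point. Use them to eliminate some of the $z_j$, and restrict the matrices to the orthogonal complement of that kernel. The new representation is strictly feasible. Let $\Cc^*$ consist of the vectors $(\Tr QB,(\Tr QA^{(i)})_i)$ with $Q\succeq0$ and $\Tr QE^{(j)}=0$ for all $j$. The two claims are weak and strong semidefinite duality.
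\end{proof}

\section{Proof of the upper bound}

Our main tool is the following proposition. It says that a smoothed map into a cone of small size is close to a polynomial map into the same cone, apart from an exceptional set enclosed by a polynomial.

\begin{proposition}\label{prop:cone}
Let $\Cc$ be a cone of size $d$, let $F:\R^n\to\Cc$ be measurable with $\|F\|_4\le1$, and let $0<t,\beta<1/2$. There are a polynomial map $G$ and a polynomial $M\ge0$ with $\E M\le\beta$ such that
\[
\|G-T_tF\|_2\le\beta,\qquad \|\nabla(G-T_tF)\|_2\le\beta/\sqrt t,\qquad G(x)\in\Cc\ \text{ whenever }M(x)<1 .
\]
Their degrees are $O(D\log^2D)$, where $D=O(L\log^2L/t)$ and $L=O(\log(d/\beta))$.
\end{proposition}

The proof takes three lemmas. The first is the approximation by sums of squares.

\begin{lemma}\label{lem:sos}
There is a constant $C_1$ with the following property. Let $L\ge2$ be an integer, $0<t\le1$ and $D=\lceil C_1L\log^2L/t\rceil$. For every measurable $Y:\R^n\to\Sym_d$ with $0\preceq Y\preceq I$, there is a polynomial matrix $U$ with $d$ rows and degree at most $D$ such that
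\[
\sum_{a\ge0}(4\sqrt D)^{-a}\,\big\|\nabla^a\big((T_tY)_{\le D}-UU^T\big)\big\|_1\le Cd^2\,2^{-L}.
\]
\end{lemma}

\begin{proof}
\emph{Splitting a square.} Let $V$ be a bounded matrix function with $d$ rows, let $s>0$, and put $p=1-e^{-2s}$. With $h_\alpha$ the orthonormal Hermite polynomials, define $V^\alpha(x)=\E_y[V(e^{-s}x+\sqrt p\,y)h_\alpha(y)]$. By Parseval's identity, $T_s(VV^T)=\sum_\alpha V^\alpha(V^\alpha)^T$. Given a threshold $M$, we place the $V^\alpha$ with $|\alpha|\le M$ side by side in a matrix $V'$ and obtain
\begin{equation}\label{eq:split}
T_s(VV^T)=V'V'^T+Y',\qquad Y'\succeq0 .
\end{equation}
Integration by parts gives $V^\alpha=(p^{|\alpha|}/\alpha!)^{1/2}\,T_s\partial^\alpha V$ on each Hermite component. So the total weight at degree $j-m$ of all $V^\alpha$ with $|\alpha|=m$ is
\begin{equation}\label{eq:binom}
\binom jm p^m(1-p)^{j-m}\,\|V_j\|_2^2 .
\end{equation}
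Thus degree $j$ behaves like $j$ particles that die independently at rate $2$, and $V'$ retains the outcomes with at most $M$ deaths in time $s$. Taking $M=D$ shows that the convex cone $\mathcal S=\{UU^T:\deg U\le D\}$ is preserved by $T_s$.

\emph{The quantity to bound.} Define
\[
\sn F=\sum_{a=0}^L(4\sqrt D)^{-a}\|\nabla^aF\|_1,\qquad \Phi(Y)=\inf_{S\in\mathcal S}\sn{T_{t/2}Y-S}.
\]
The functional $\Phi$ is subadditive and positively homogeneous. Since $T_s$ preserves $\mathcal S$ and contracts $\sn\cdot$, we have $\Phi(T_sY)\le\Phi(Y)$. Taking $S=0$ and using Fact~\ref{fact:gauss} gives $\Phi(Y)\le2\|Y\|_2$.

Let $c_0=2^{-10}$. We will choose a small constant $\kappa$, then a large constant $C_2$, and then $C_1$. Put
\[
J=\lceil\log_2L\rceil,\qquad r_0=2^{J+1}+\lceil L/\kappa\rceil,\qquad \delta=t/(2r_0),\qquad\theta=C_2J^2 .
\]
Write $\mu(Y)=\E\Tr Y/d$. For an integer $r\ge0$, let $b_r$ be the least constant such that $\Phi(T_{r\delta}\Pi)\le b_r\,\mu(\Pi)^{1/3}$ for all measurable functions $\Pi$ whose values are orthogonal projections. Then $b_r\le2\sqrt d$.

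If $0\preceq Y\preceq I$, expanding the eigenvalues in binary gives $Y=\sum_{i\ge1}2^{-i}\Pi^{(i)}$ with projection-valued $\Pi^{(i)}$. Here $\sum_i2^{-i}\mu(\Pi^{(i)})=\mu(Y)$ and $\mu(\Pi^{(i)})\le4^i\|Y\|_2^2/d$. By concavity of the cube root and $\sum_i2^{-i/3}<4$,
\begin{equation}\label{eq:layers}
\Phi(T_{r\delta}Y)\le b_r\min\Big\{\mu(Y)^{1/3},\ 4\big(\|Y\|_2^2/d\big)^{1/3}\Big\}.
\end{equation}

\emph{A recursion for $b_r$.} Fix $r\ge2^{J+1}$ and a projection-valued $\Pi$ with $\mu=\mu(\Pi)>0$. Its total weight is $d\mu$. Suppose first that its weight at degrees at most $\theta/(2\delta)$ is at most $c_0d\mu$. Then $\|T_\delta\Pi\|_2^2\le(c_0+e^{-\theta})d\mu\le2^{-9}d\mu$, and Eq.~\eqref{eq:layers} applied to $T_\delta\Pi$ gives
\begin{equation}\label{eq:case1}
\Phi(T_{r\delta}\Pi)\le\tfrac12\,b_{r-1}\,\mu^{1/3}.
\end{equation}

Suppose now that this weight exceeds $c_0d\mu$. Define times $u_0,\dots,u_{J+1}$ by $e^{-2u_i}=1-(2^i-1)\delta$. Since $2^{J+1}\delta\le1/2$, we have $u_i\le2^i\delta$. Start from $V=\Pi$, for which $VV^T=\Pi$. For $i=0,\dots,J$, apply Eq.~\eqref{eq:split} to the matrix retained so far, with time $u_{i+1}-u_i$ and threshold $M_i=2^i\theta(1+i/J)$. Let $Y^{(i)}$ be the remainder at step $i$, and let $W$ be the last retained matrix. Then
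\begin{equation}\label{eq:stages}
T_{u_{J+1}}\Pi=WW^T+\sum_{i=0}^JT_{u_{J+1}-u_{i+1}}Y^{(i)},\qquad 0\preceq Y^{(i)}\preceq T_{u_{i+1}}\Pi\preceq I .
\end{equation}
To estimate these terms, start $j$ particles, where $j$ is chosen with probability $\|\Pi_j\|_2^2/(d\mu)$. Let $X_i$ be the number that die during $[u_i,u_{i+1}]$. Given $j$, it is binomial with parameters $j$ and $2^i\delta$. By Eq.~\eqref{eq:binom}, $\mu(Y^{(i)})/\mu$ is the probability that $i$ is the first index with $X_i>M_i$. Likewise, the weight of $W$ at degree $j'$ is $d\mu$ times the probability that there is no such index and $j'$ particles survive.

If $j\le\theta/(2\delta)$, then $X_0\le\theta$ with probability at least $1/2$ by Markov's inequality. Hence $\mu(Y^{(0)})\le(1-c_0/2)\mu$. For $i\ge1$, put $\theta_i=\theta(1+(i-\frac12)/J)$. If $j\delta\ge\theta_i$, the event $X_{i-1}\le M_{i-1}$ is a deviation from the mean by a relative amount at least $1/(4J)$. If $j\delta<\theta_i$, the same is true of the event $X_i>M_i$. Both events are needed for $i$ to be the first index, so Chernoff's bounds give
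\[
\mu(Y^{(i)})\le\exp\big(-2^i\theta/(64J^2)\big)\,\mu=\exp(-C_22^i/64)\,\mu .
\]

Next let $s=2^J\delta/4$, so that $s\ge ct$. Given $j$,
\[
\Pr[X_J\le M_J]\le2^{M_J}\,\E\,2^{-X_J}=2^{M_J}(1-2s)^j\le 2^{M_J}e^{-2sj}.
\]
Therefore $W=T_sW^*$ with $\|W^*\|_2^2\le2^{M_J}d\mu$. Put $U=W_{\le D}$. Since $M_J=O(L\log^2L)$, for large $C_1$ and all $a\le L$, Fact~\ref{fact:gauss} gives
\[
\|\nabla^a(W-U)\|_2\le2^{-L}D^{a/2}\sqrt{d\mu},\qquad\|\nabla^aU\|_2\le D^{a/2}\sqrt{d\mu}.
\]
Apply the Leibniz rule and Cauchy--Schwarz to $WW^T-UU^T=(W-U)W^T+U(W-U)^T$. Its $a$th derivative has $L^1$ norm at most $3\cdot2^{-L}(2\sqrt D)^ad\mu$, so $\Phi(WW^T)\le6d2^{-L}\mu$. Now Eqs.~\eqref{eq:layers} and~\eqref{eq:stages}, together with $u_{i+1}\le2^{i+1}\delta$, give
\begin{equation}\label{eq:case2}
\Phi(T_{r\delta}\Pi)\le\Big(6d2^{-L}+\sum_{i=0}^Jw_i\,b_{r-2^{i+1}}\Big)\mu^{1/3},
\end{equation}
where $w_0=1-c_0/6$ and $w_i=\exp(-C_22^i/192)$ for $i\ge1$.

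\emph{Conclusion.} Choose $\kappa<1/2$ and $C_2$ so that $\sum_{i\ge0}w_i\exp(\kappa2^{i+1})\le1-c_0/12$. Then
\[
b_r\le2\sqrt d\,\exp\big(-\kappa(r-2^{J+1})\big)+72\,d2^{-L}/c_0 .
\]
This is clear for $r<2^{J+1}$, and follows by induction from Eqs.~\eqref{eq:case1} and~\eqref{eq:case2} for larger $r$. In particular $b_{r_0}\le Cd2^{-L}$. Since $r_0\delta=t/2$, Eq.~\eqref{eq:layers} provides $S=UU^T\in\mathcal S$ with $\sn{T_tY-S}\le Cd2^{-L}$. By Fact~\ref{fact:gauss}, the same bound holds with $(T_tY)_{\le D}$ in place of $T_tY$. This handles the terms $a\le L$ in the statement.

For the remaining terms, note that $\|U\|_2^2=\E\Tr S\le Cd^{3/2}$. Hence $\|\nabla^aS\|_1\le Cd^{3/2}(2\sqrt D)^a$ for all $a$, and also $\|\nabla^a(T_tY)_{\le D}\|_1\le\sqrt d\,D^{a/2}$. The terms $a>L$ therefore sum to at most $Cd^{3/2}2^{-L}$.
\end{proof}

We next prove a Jackson inequality for Gaussian measure with a polynomial weight. For a positive polynomial $\omega$, write $\langle u,v\rangle_\omega=\E\,\omega uv$, $\Ee(u,v)=\E\,\omega\langle\nabla u,\nabla v\rangle$ and $\Ee(u)=\Ee(u,u)$.

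\begin{lemma}\label{lem:jackson}
Let $\Lambda\ge2$, and let $\omega$ be a positive polynomial with $|\nabla\omega|\le\Lambda\omega$. Let $k\ge C\Lambda^2\log^2\Lambda$ be an integer. For every smooth $f$ with $f$ and $\nabla f$ bounded, there is a polynomial $u$ of degree at most $k$ with $\|f-u\|_\omega^2\le8\Ee(f)/k$.
\end{lemma}

\begin{proof}
For polynomials $u,v$, integration by parts gives $\langle Nu,v\rangle_\omega=\Ee(u,v)+\E\,v\langle\nabla u,\nabla\omega\rangle$. The last term is at most $\Lambda\,\Ee(u)^{1/2}\|v\|_\omega$ in absolute value. Let $H_j$ be the space of polynomials of degree at most $j$ that are $\omega$-orthogonal to all polynomials of smaller degree. If $\deg u\le j$, then $Nu-ju$ has degree less than $j$. Consequently
\begin{align}
|\Ee(u,v)|&\le\Lambda\,\Ee(u)^{1/2}\|v\|_\omega&&\text{if }\deg u\le j\text{ and }v\in\textstyle\bigoplus_{i>j}H_i,\label{eq:off}\\
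\big|\Ee(u)-j\|u\|_\omega^2\big|&\le\Lambda\,\Ee(u)^{1/2}\|u\|_\omega&&\text{if }u\in H_j.\label{eq:diag}
\end{align}

Fix $m\ge k$, and let $b$ be the maximum of $\Ee(u)/\|u\|_\omega^2$ over nonzero polynomials of degree at most $2m$. Write such a polynomial as $u=\sum_{j\le2m}u^{(j)}$ with $u^{(j)}\in H_j$. We halve the index set $\{0,\dots,2m\}$ repeatedly, as in the classical bound for triangular truncation~\cite{KP}. When the part $u_I$ on an interval $I$ is split into its lower and upper halves $u_{I'}$ and $u_{I''}$, Eq.~\eqref{eq:off} bounds the cross term by
\[
2|\Ee(u_{I'},u_{I''})|\le2\Lambda\sqrt b\,\|u_{I'}\|_\omega\|u_{I''}\|_\omega\le\Lambda\sqrt b\,\|u_I\|_\omega^2 .
\]
Summing over all levels, and using Eq.~\eqref{eq:diag} on singletons, we get
\[
\Big|\Ee(u)-\sum_jj\|u^{(j)}\|_\omega^2\Big|\le\big(1+\lceil\log_2(2m+1)\rceil\big)\Lambda\sqrt b\,\|u\|_\omega^2\le\tfrac14\sqrt{mb}\,\|u\|_\omega^2 ,
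\]
where the last step uses the assumption on $k$. Thus $b\le2m+\frac14\sqrt{mb}$, which forces $b\le4m$. The same display now shows that $\Ee(v)\ge\frac m2\|v\|_\omega^2$ for $v\in H_{m+1}\oplus\dots\oplus H_{2m}$. For such $v$ and $\deg u\le m$, Eq.~\eqref{eq:off} gives
\[
\Ee(u+v)\ge\Ee(u)-2\Lambda\,\Ee(u)^{1/2}\|v\|_\omega+\frac m2\|v\|_\omega^2\ge\Big(1-\frac{4\Lambda^2}m\Big)\Ee(u)+\frac m4\|v\|_\omega^2 .
\]

Iterate this over $m=k,2k,4k,\dots$. The product of the factors $1-4\Lambda^2/m$ is at least $1/2$. So every polynomial $g$ satisfies $\Ee(g)\ge\frac k8\|g-g'\|_\omega^2$, where $g'$ is its $\omega$-orthogonal projection to degree at most $k$. The inequality extends to $f$ by density. Indeed, polynomials are dense in the Sobolev space $W^{1,2}$ of the Gaussian measure with covariance $2I$, and a constant multiple of that measure dominates $\omega\,d\gamma$.
\end{proof}

\begin{lemma}\label{lem:major}
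Let $P$ be a polynomial map, let $\Lambda\ge2$, and put $\tau=\sum_{a\ge0}\Lambda^{-a}\|\nabla^aP\|_1$. There is a polynomial $M\ge0$ of degree at most $2\deg P+C\Lambda^2\log^2\Lambda$ such that $\E M\le4\tau$, and $M\ge1$ wherever $|P|\ge1$.
\end{lemma}

\begin{proof}
Let $\omega=1+\sum_{a\ge0}\Lambda^{-2a}|\nabla^aP|^2$. By Cauchy--Schwarz,
\[
|\nabla\omega|\le2\sum_a\Lambda^{-2a}|\nabla^aP|\,|\nabla^{a+1}P|\le2\Lambda(\omega-1).
\]
So $f=1/\omega$ satisfies $\Ee(f)=\E|\nabla\omega|^2/\omega^3\le4\Lambda^2\,\E(1-f)$. Lemma~\ref{lem:jackson} gives a polynomial $u$ of degree $O(\Lambda^2\log^2\Lambda)$ with $\|f-u\|_\omega^2\le\E(1-f)$. Define
\[
M=2(1-u)^2+2(\omega-1)u^2=2(1-f)+2\omega(u-f)^2 .
\]
Where $|P|\ge1$, the first expression is at least $2(1-u)^2+2u^2\ge1$. The second gives $\E M\le4\E(1-f)\le4\E\sqrt{\omega-1}\le4\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
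Let $\mathcal U$ be the subspace defining $\Cc$, and let $Y(x)\succeq0$ be the matrix of least norm with $(F(x),Y(x))\in\mathcal U$. It is a semialgebraic function of $F(x)$, hence measurable. Put $b=(\beta/8)^4$. We set the pair $(F,Y)$ to zero on a set of measure at most $b$ so that $Y$ becomes bounded. Let $(w_0,\bar Y)\in\mathcal U$ be the mean of the modified pair, and note that $|w_0|\le1$.

Almost surely the range of $Y$ lies in that of $\bar Y$. Restrict to the latter and conjugate by $\bar Y^{-1/2}$, changing $\mathcal U$ accordingly. This can only shrink $\Cc$ and $d$, and it makes $\E Y=I$ and $(w_0,I)\in\mathcal U$. (If $\bar Y=0$, the matrices below are empty and $M=0$ works.) We also set the pair to zero where $\Tr Y>d/b$, a set of measure at most $b$. Call the result $(F',Y')$. By H\"older's inequality, $\|F-F'\|_2\le(2b)^{1/4}\le\beta/4$.

Apply Lemma~\ref{lem:sos} to $bY'/d$ with $L=\lceil C\log(d/\beta)\rceil$, and put $R=(T_tY')_{\le D}$. After rescaling, we obtain $U$ such that $P=(4/\beta)(R-UU^T)$ satisfies $\sum_a(4\sqrt D)^{-a}\|\nabla^aP\|_1\le\beta/4$. Let $M$ be given by Lemma~\ref{lem:major} with $\Lambda=4\sqrt D$, and define
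\[
G=(T_tF')_{\le D}+(\beta/4)\,w_0 .
\]
All Hermite coefficients of $(F',Y')$ lie in $\mathcal U$, so $(G(x),R(x)+(\beta/4)I)\in\mathcal U$ for every $x$. If $M(x)<1$, then $|P(x)|<1$. Hence $R(x)+(\beta/4)I\succeq0$, and $G(x)\in\Cc$. The two norm bounds follow from $\|F-F'\|_2\le\beta/4$ and Item~1 of Fact~\ref{fact:gauss}.
\end{proof}

It remains to choose the certificates.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
It suffices to achieve error $O(\eps)$. Set
\[
r=\eps n^{-1/4},\qquad\beta=(\eps/n)^{20},\qquad t=\frac{r^2}{2\log(1/\beta)},
\]
and recall that $\rho=e^{-t}$ and $\sigma^2=1-\rho^2$. By Fact~\ref{fact:ball}, dilating a convex set by $\rho^{\pm1}$, or moving its boundary by $2r$, changes its measure by $O(\eps)$. We apply Proposition~\ref{prop:cone} twice, after rescaling, to maps with $\|F\|_4\le Cn/\eps$ into cones of size at most $2nd$. The resulting degrees are within the bound of Eq.~\eqref{eq:k}, and Item~3 of Fact~\ref{fact:gauss} gives
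\begin{equation}\label{eq:Gclose}
\big\|(1+|x|)(G-T_tF)\big\|_2\le C\,\frac n\eps\cdot\frac{\beta\sqrt n}{\sqrt t}\le C\sqrt\beta .
\end{equation}

\emph{The lower polynomial.} Let $K_1=\{x:x\pm re_i\in K\text{ for all }i\}$, a shadow of size $2nd$. It contains $K^{-r}$. By convexity, every point within distance $\tau=r/\sqrt n$ of $K_1$ lies in $K$. Let $K'=\rho K_1$ and $A=(K')^{-2r}$, so that $\gamma(A)\ge\gamma(K)-O(\eps)$. If $A$ is empty, take $p_-=0$. Otherwise define
\[
f(y)=\exp\big(-r\dist(y,A)/\sigma^2\big),\qquad F^0(y)=\big(f(y),\ yf(y)-\sigma^2\nabla f(y)\big),
\]
with $\nabla f=0$ on the null set where $f$ is not differentiable. The gradient term cancels the drift caused by the noise: by Item~2 of Fact~\ref{fact:gauss},
\begin{equation}\label{eq:exact}
T_tF^0(x)=T_tf(x)\cdot(1,\rho x).
\end{equation}

Let $F=F^0$ where $\dist(y,A)<r$, and $F=0$ elsewhere. Since $\sigma^2|\nabla f|\le rf$, the point $y-\sigma^2\nabla f/f$ lies in $K'$ whenever $\dist(y,A)<r$. So $F$ maps into the cone $\Cc$ of $K'$ from Fact~\ref{fact:cones}. Where $F\neq F^0$ we have $f\le e^{-r^2/\sigma^2}\le\beta$, so $\|F-F^0\|_2\le C\beta\sqrt n$. Let $G=(q,g)$ and $M$ be given by Proposition~\ref{prop:cone}. By Fact~\ref{fact:gauss}, Eq.~\eqref{eq:Gclose} also holds with $F^0$ in place of $F$. With Eq.~\eqref{eq:exact} this yields
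\[
\|q-T_tf\|_2\le C\sqrt\beta,\qquad\|g-\rho xq\|_2\le C\sqrt\beta .
\]
Define
\[
p_-=2q-q^2-2\eps-M-\frac{|g-\rho xq|^2}{(\rho\eps\tau)^2}.
\]
Then $p_-\le1$ everywhere. If $p_-(x)>0$, then $q(x)>\eps$, $M(x)<1$ and $|g(x)/q(x)-\rho x|<\rho\tau$. The first two inequalities give $g(x)/q(x)\in\rho K_1$, and the third then gives $x\in K$. Hence $p_-\le\one_K$. Finally, $\|T_tf\|_2^2\le\E f^2\le\E f$, so
\[
\E p_-\ge2\E f-\|T_tf\|_2^2-O(\eps)\ge\gamma(A)-O(\eps)\ge\gamma(K)-O(\eps).
\]

\emph{The upper polynomial.} If $K$ has no interior point, replace it by a slab of measure $\eps$ that contains it. Let $K''=K/\rho$, $\phi(y)=\dist(y,K'')$ and $f=\min\{1,\phi/r\}$. Where $\phi(y)>0$, the unit vector $\nu=\nabla\phi(y)$ satisfies $h_{K''}(\nu)=\langle\nu,y\rangle-\phi(y)$. At these points define
\[
F(y)=(b(y),w(y))=\frac{f(y)}{\phi(y)}\,\big(h_{K''}(\nu),\nu\big),
\]
and set $F=0$ elsewhere. Then $F$ maps into the cone $\Cc^*$ of $K''$, and $\langle w(y),y\rangle-b(y)=f(y)$. Where $\phi>0$ we have $|w|=\min\{1/r,1/\phi\}$. Hence $\|F\|_4\le C\sqrt n/r$, and Fact~\ref{fact:ball} gives
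\[
\|w\|_2^2\le8n^{1/4}/r,\qquad\|\nabla f\|_2^2\le4n^{1/4}/r .
\]

Put $q^0=\langle T_tw,x\rangle/\rho-T_tb$. Applying Item~2 of Fact~\ref{fact:gauss} to $f=\langle w,y\rangle-b$, we find
\[
q^0=T_tf+(\sigma^2/\rho)Z,\qquad Z=\langle x,T_tw\rangle-\operatorname{div}T_tw .
\]
By Items~1--3 of that fact, $\E Z=0$, $\|Z\|_2^2\le2\|w\|_2^2/t$ and $|\E Z\,T_tf|\le\|w\|_2\|\nabla f\|_2$. Therefore $\|q^0\|_2\le C$ and
\[
\E\big[2q^0-(q^0)^2\big]\ge2\E f-\|T_tf\|_2^2-Ctn^{1/4}/r\ge\E f-O(\eps)\ge1-\gamma(K)-O(\eps).
\]

Let $G=(\tilde b,\tilde w)$ and $M$ be given by Proposition~\ref{prop:cone}, and put $q=\langle\tilde w,x\rangle/\rho-\tilde b$. By Eq.~\eqref{eq:Gclose}, $\|q-q^0\|_2\le C\sqrt\beta$. Define
\[
p_+=(1-q)^2+M\ge0 .
\]
If $p_+(x)<1$, then $M(x)<1$ and $q(x)>0$. So $G(x)$ is a valid inequality for $K''$ that is violated by $x/\rho$, and $x\notin K$. Hence $p_+\ge\one_K$, and $\E p_+\le\gamma(K)+O(\eps)$.
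\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prg}]
The first statement is immediate. For the generator we use Gauss--Hermite quadrature, following Kane~\cite{Kane}. It provides a distribution on $k+1$ real points whose first $k$ moments are Gaussian. Let $Q$ be its quantile function, and let $s=\lceil\log_2(Cnk/\eps)\rceil$. From $O(ks)$ random bits, generate $k$-wise independent uniform $a_1,\dots,a_n\in\{0,\dots,2^s-1\}$. Output $x_i=Q(a_i2^{-s})$, with the $k$ jump locations of $Q$ computed to accuracy $2^{-s}$.

For the analysis, let $\xi_i$ be independent and uniform in $[0,1)$. The vector with coordinates $Q((a_i+\xi_i)2^{-s})$ has exactly the Gaussian moments up to degree $k$, so it $\eps$-fools all shadows of size $d$. It differs from the output with probability $O(nk2^{-s})\le\eps$.
\end{proof}

\section{Proof of the lower bound}

We construct a measure on a lattice that has nearly Gaussian moments, although a Gaussian point is far from that lattice. A small linear program detects the difference.

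\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $m=\lfloor\log d/(4\log n)\rfloor$. After discarding at most half the coordinates, we may assume that $m$ divides $n$. This is legitimate because integrating out variables turns a sandwich of a cylinder into one of its base. Let $k=\lfloor c_1m\sqrt n\rfloor$ for a small constant $c_1$. For large $n$ we have $k\ge\max\{m,\log(2n),4\}$.

By the Minkowski--Hlawka theorem~\cite{Gruber}, for every $\lambda>0$ there is a lattice $\mathcal M\subset\R^m$ with minimum distance $\lambda$ and determinant at most the volume of a ball of radius $\lambda$. That volume is at most $(2\pi e\lambda^2/m)^{m/2}$. Take $\lambda^2=C_3k$ for a large constant $C_3$. By packing, at most $(2s+3)^m$ points of $\mathcal M$ have norm below $(s+1)\lambda$. It follows that
\begin{equation}\label{eq:dual}
\sum_{\xi\in\mathcal M\setminus\{0\}}e^{-|\xi|^2/4}\le e^{-5k},\qquad\sum_{\xi\in\mathcal M^{n/m}\setminus\{0\}}e^{-|\xi|^2/4}\le(1+e^{-5k})^n-1\le e^{-3k}.
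\end{equation}
Let $\mathcal L$ be $2\pi$ times the dual lattice of $\mathcal M$. Then $\det\mathcal L\ge(c_2m/k)^{m/2}$, where $c_2>0$ depends only on $C_3$. Write $\Gamma=\mathcal L^{n/m}\subset\R^n$ and let $\varphi$ be the density of $\gamma$. Let $\nu$ be the measure that gives mass $\det\Gamma\cdot\varphi(v)$ to each $v\in\Gamma$.

By Poisson summation, $\int p\,d\nu=\sum_{\xi\in\mathcal M^{n/m}}\E\,p(x)e^{i\langle\xi,x\rangle}$ for every polynomial $p$. The weight of $e^{i\langle\xi,x\rangle}$ at degree $j$ is $e^{-|\xi|^2}|\xi|^{2j}/j!$, so its weight at degrees at most $k$ is at most $2^ke^{-|\xi|^2/2}$. For $\deg p\le k$, Eq.~\eqref{eq:dual} and Item~4 of Fact~\ref{fact:gauss} therefore give
\begin{equation}\label{eq:moments}
\Big|\int p\,d\nu-\E p\Big|\le2^{k/2}e^{-3k}\|p\|_2\le e^{-k}\|p\|_1 .
\end{equation}
Poisson summation also gives $\sum_{v\in\Gamma}\varphi(y+v)\le2/\det\Gamma$ for all $y$. Bounding the volume of a ball as above, for small $c_1$ we get
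\begin{equation}\label{eq:far}
\gamma\big\{x:\dist(x,\Gamma)^2\le20\sqrt n\big\}\le2\Big(\frac{40\pi e\,k}{c_2m\sqrt n}\Big)^{n/2}\le0.01 .
\end{equation}

Split $x\in\R^n$ into blocks $x^1,\dots,x^{n/m}\in\R^m$, and define
\[
g(y)=\max_{v\in\mathcal L,\ |v|\le n}\big(2\langle v,y\rangle-|v|^2\big),\qquad K=\Big\{x:\sum_ig(x^i)\le n-10\sqrt n\Big\}.
\]
By Poisson summation once more, the number of vectors in the maximum is at most
\[
e^{1/2}\sum_{v\in\mathcal L}e^{-|v|^2/(2n^2)}\le4(2\pi n^2)^{m/2}/\det\mathcal L\le n^{2m}.
\]
With one auxiliary variable per block, $K$ has an extended formulation of at most $n^{4m}\le d$ inequalities.

We have $g(y)\le|y|^2-\dist(y,\mathcal L)^2$ for all $y$, and $g(y)=|y|^2$ for $y\in\mathcal L$ with $|y|\le n$. Let $\psi(x)=(|x|^2-n)^2/(100n)$, so that $\E\psi=0.02$. A point with $\psi(x)<1$ and $\dist(x,\Gamma)^2>20\sqrt n$ lies in $K$. Hence $\gamma(K)\ge0.97$ by Eq.~\eqref{eq:far}. A point of $\Gamma$ with $\psi(x)<1$ lies outside $K$. Hence $\nu(K)\le\int\psi\,d\nu\le0.03$ by Eq.~\eqref{eq:moments}.

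Suppose that $p\le\one_K$ has degree at most $k$ and $\E p\ge\gamma(K)-1/2\ge0.47$. Then $\|p\|_1\le2$, and Eq.~\eqref{eq:moments} gives $\E p\le\nu(K)+2e^{-k}<0.47$, a contradiction.
\end{proof}

\end{document}
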